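# When is a local strong right adjoint polynomial?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A. Kock and J. Kock proved that local fibered right adjoints between slices of a locally cartesian closed category are polynomial, and asked whether a tensorial strength can replace the fibering. We show that it cannot, even for simplicial sets, and we find the exact missing condition. Over any category with finite limits, a strong functor is polynomial if and only if it is a local strong right adjoint whose left adjoint preserves regular monomorphisms. This implies the Kock–Kock theorem. Over an elementary topos we give a characterization that assumes no adjoint. We also give a necessary and sufficient condition on a topos for strength alone to suffice, and decide it for several classes of toposes.

## 1. Introduction

Let $\mathcal E$ have finite limits. A functor $\mathcal E/I\to\mathcal E/J$ is *polynomial* if it is isomorphic to $t_!p_*s^*$ for a diagram
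$$I\xleftarrow{s}E\xrightarrow{p}B\xrightarrow{t}J$$
with $p$ exponentiable [GK, W2].

Write $1_I$ for the terminal object of $\mathcal E/I$. Any functor $P:\mathcal E/I\to\mathcal E/J$ factors as $P=t_!R$, where $(t:B\to J)=P1_I$ and $R:\mathcal E/I\to\mathcal E/B$ sends $Z$ to $P(Z\to1_I)$. One calls $P$ a *local right adjoint* if $R$ has a left adjoint $L$. The letters $B,t,R,L$ keep this meaning throughout.

### Previous results

Over $\mathbf{Set}$, the polynomial functors are the local right adjoints, and also the functors that preserve connected limits. This is due to Diers, Lamarche, Taylor, Carboni–Johnstone and Weber; see [GK, §1]. There is an analogue for spaces [GHK].

Weber [W1] showed that the characterization fails for presheaf toposes. The free-category monad on graphs is a local right adjoint, but it is not polynomial, because its $L$ does not preserve monomorphisms.

For a general base, the best result I know is the main theorem of Kock and Kock [KK, 4.6]: *if $\mathcal E$ is locally cartesian closed, a fibered functor between fibered slices is polynomial if and only if it is a local fibered right adjoint.* This requires left adjoints on all fibers, compatible with base change.

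Their last paragraph, "Is strength sufficient?" [KK, 4.13], suggests that every local strong right adjoint between plain slices may be polynomial. I know of no earlier answer. A similar gap, between Frobenius reciprocity and its indexed form for geometric morphisms, is studied in [GS, H].

### Definitions

For $X\in\mathcal E/I$, write $|X|$ for its domain and $!_X$ for the map $X\to1_I$. For $K\in\mathcal E$, let $K\otimes X$ be the object $K\times|X|\to|X|\to I$.

A *strength* on $P$ is a natural family $\tau_{K,Z}:K\otimes PZ\to P(K\otimes Z)$ satisfying the usual unit and associativity laws. The unit law and naturality along $K\to1$ give $P\pi_2\circ\tau=\pi_2$. So $\tau$ lies over $B$ and is also a strength on $R$. If $L$ exists, $\tau$ has a mate
$$\sigma_{K,X}:L(K\otimes X)\to K\otimes LX,\qquad\text{with}\quad \pi_2\circ\sigma_{K,X}=L\pi_2.\tag{1}$$

We call $P$ a *local strong right adjoint* if $L$ exists and $\sigma$ is invertible. By doctrinal adjunction [Ke], this says exactly that $R$ has a left adjoint in the 2-category of strong functors and strong natural transformations.

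For a polynomial functor we have $L=s_!p^*$. Its canonical strength is the one whose mate is the evident isomorphism $s_!p^*(K\otimes X)\cong K\otimes s_!p^*X$. A *strong* functor is called polynomial if it is isomorphic to one of these as a strong functor.

The *graph* of $X=(x:|X|\to B)$ is the map $\gamma_X=\langle\mathrm{id},x\rangle:X\to|X|\otimes1_B$.

### New results

**Theorem A.** *Let $\mathcal E$ have finite limits, and let $P:\mathcal E/I\to\mathcal E/J$ be a strong functor. The following are equivalent.*

- (a) *$P$ is polynomial.*
- (b) *$P$ is a local strong right adjoint and $L$ preserves regular monomorphisms.*
- (c) *$L$ exists, every $\sigma_{K,1_B}$ is invertible, and every $L\gamma_X$ is a regular monomorphism.*

So for local strong right adjoints, Weber's obstruction is the only one. Exponentiability of $p$ is part of the conclusion. The theorem also strengthens the fibered result, since an adjoint is needed on only one fiber.

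**Corollary A′.** *Let $\mathcal E$ have finite limits. A fibered functor between fibered slices is polynomial if it preserves equalizers in each fiber and its fiber over $1$, with the induced strength, satisfies* (c). *Every local fibered right adjoint satisfies these hypotheses.*

Over a topos no adjoint need be assumed. Let $(-)^K$ denote the right adjoint of $K\otimes-$ on a slice, and put $\Omega_I=\Omega\otimes1_I$. The strength induces maps $\nu:R(Z^K)\to(RZ)^K$. Their invertibility means that $P(Z^K)\cong(PZ)^K\times_{(P1_I)^K}P1_I$ canonically, and we then say that $P$ *preserves relative powers*.

**Theorem B.** *A strong functor $P$ between slices of an elementary topos is polynomial if and only if*

1. *$P$ preserves equalizers,*
2. *$P$ preserves relative powers, and*
3. *$P\Omega_I\to P1_I$ has the right lifting property against monomorphisms.*

*Conditions 1 and 2 together hold if and only if $P$ is a local strong right adjoint.*

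Call an object $B$ *tame* if every local strong right adjoint $P$ with $|P1_I|=B$ is polynomial. Say that *strength suffices* in $\mathcal E$ if every object is tame.

In a topos, let $\mathrm{Eq}(Y)$ be the object of equivalence relations on $Y$. A *constant-domain filter* is a subobject $\mathcal F\subseteq B\times\mathrm{Eq}(Y)$ such that, for each object $K$, the following holds internally for all $b\in B$ and $\rho\in\mathrm{Eq}(Y)^K$:
$$\bigcap_{k\in K}\rho_k\in\mathcal F_b\iff\forall k\in K\ (\rho_k\in\mathcal F_b).\tag{CD}$$
Here $K$ may not depend on $b$. The filter is *principal* if $\bigcap\mathcal F_b\in\mathcal F_b$ holds internally for all $b$.

**Theorem C.** *Strength suffices in an elementary topos if and only if every constant-domain filter is principal. Otherwise there is a local strong right adjoint $\mathcal E\to\mathcal E$ that is not polynomial even as a plain functor.*

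**Theorem D.** *Let $\mathbb C$ be a small category and $\widehat{\mathbb C}$ its presheaf topos.*

1. *In a locally cartesian closed category with disjoint finite coproducts, every colimit of decidable objects is tame. So strength suffices in Boolean toposes and in sheaves on any locale.*
2. *Strength suffices in $\widehat{\mathbb C}$ if $\mathbb C$ is finite or has no non-identity idempotents.*
3. *A simplicial set is tame if and only if it is discrete.*
4. *If $\mathbb C$ has binary products, strength suffices in $\widehat{\mathbb C}$ if and only if $\mathbb C$ is a preorder.*

For example, the suggestion in [KK] is true for graphs, nominal sets and $n$-truncated simplicial sets. It is false for simplicial sets and cartesian cubical sets.

## 2. A counterexample

This section is independent of the rest of the paper. Let $\mathcal E$ be simplicial sets, and let $U\subset\Delta^1$ be the vertex $0$. Let $PZ$ be the mapping cylinder of the diagonal of $Z$:
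$$(PZ)_n=\{(b,z,z')\in\Delta^1_n\times Z_n\times Z_n:\ b\in U_n\text{ or }z=z'\}.$$
Give $P$ the strength $(k,(b,z,z'))\mapsto(b,(k,z),(k,z'))$. We have $P1=\Delta^1$.

For $X$ over $\Delta^1$, let $X^\circ\subseteq|X|$ be the simplicial subset generated by the simplices that do not lie over $U$. A map $X\to RZ$ is a pair of maps $|X|\to Z$ that agree on $X^\circ$. Hence $L$ exists, and
$$LX=|X|+_{X^\circ}|X|.$$

We claim that $(K\otimes X)^\circ=K\times X^\circ$. The inclusion $\subseteq$ is clear. A simplex of the right side has the form $(k,\xi\alpha)$, where $\xi$ does not lie over $U$ and $\alpha$ is an arrow of $\Delta$. Factor $\alpha=\beta i$, with $i$ injective and $\beta$ surjective, by inserting into the domain one new element for each value that $\alpha$ misses. Choose a retraction $r$ of $i$. Then $(k,\xi\alpha)=(kr,\xi\beta)\,i$. Since $\beta$ has a section, $\xi\beta$ does not lie over $U$. This proves the claim.

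As $K\times-$ preserves pushouts, $\sigma$ is invertible. So $P$ is a local strong right adjoint. But $L$ sends the monomorphism $U\to\Delta^1$ to the non-injective map $U+U\to\Delta^1$. Every functor $s_!p^*$ preserves monomorphisms, so $P$ is not polynomial, even as a plain functor.

## 3. Proof of Theorem A and Corollary A′

### The comparison map

Suppose only that $P$ is strong and that $L$ exists. Write $L1_B=(s:E\to I)$. By (1) there is a map $\theta_X:|LX|\to|X|$ with
$$\sigma_{|X|,1_B}\circ L\gamma_X=\langle\theta_X,L!_X\rangle:\ |LX|\to|X|\times E.\tag{2}$$
It is natural in $X$, because $\gamma$ and $\sigma$ are natural.

Put $p=\theta_{1_B}:E\to B$ and $M=s_!p^*$, so that $|MX|=|X|\times_BE$. By naturality of $\theta$ at $!_X$, the map (2) factors through $MX$. This gives a natural transformation
$$\kappa_X=\langle\theta_X,L!_X\rangle:LX\to MX,$$
and $\kappa_{1_B}$ is invertible.

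We have $(\pi_1\otimes1_B)\circ\gamma_{K\otimes X}=K\otimes{!_X}$. Naturality of $\sigma$ in its first variable, and then in its second, therefore gives
$$\pi_1\theta_{K\otimes X}=\pi_1\,\sigma_{K,1_B}\,L(K\otimes{!_X})=\pi_1\sigma_{K,X}.\tag{3}$$
Let $\mu:M(K\otimes X)\to K\otimes MX$ be the evident isomorphism. Then
$$\mu\circ\kappa_{K\otimes X}=(K\otimes\kappa_X)\circ\sigma_{K,X}.\tag{4}$$
Indeed, the first components agree by (3), and the second by (1) and naturality of $\kappa$.

**Lemma 1.** *If $\kappa$ is invertible, then $p$ is exponentiable and $P\cong t_!p_*s^*$ as strong functors.*

*Proof.* Let $Z\in\mathcal E/E$. Through $\kappa$, a map $p^*X\to Z$ is the same as a map $LX\to s_!Z$ whose composite with $s_!Z\to L1_B$ is $L!_X$. By adjunction, this is the same as a map from $X$ to the pullback $Rs_!Z\times_{RL1_B}1_B$, taken along the unit. These bijections are natural in $X$, so $p_*$ exists.

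Now $\kappa$ induces an isomorphism of right adjoints $p_*s^*\cong R$. The mate of equation (4) says that this isomorphism respects the strengths. ∎

### Proof of Theorem A

(a)⇒(b) holds because $s_!p^*$ preserves equalizers.

(b)⇒(c) holds because $\gamma_X$ is regular. It is the equalizer of the two maps $|X|\otimes1_B\to B\otimes1_B$ sending $(\xi,b)$ to $(x\xi,b)$ and to $(b,b)$.

Assume (c). By Lemma 1 it suffices to show that $\kappa$ is invertible. By (2), every component of $\kappa$ is monic. By (4), every $\kappa_{K\otimes1_B}$ is invertible.

Fix $X$, and put $Y=|X|\otimes1_B$ and $\gamma=\gamma_X$. By hypothesis $L\gamma$ is the equalizer of some pair $f,g:LY\to Z$. Their transposes $f',g':Y\to RZ$ satisfy $f'\gamma=g'\gamma$. Define
$$m=\kappa_Y^{-1}\circ M\gamma:MX\to LY.$$
Naturality of $\kappa$ gives
$$\kappa_{RZ}\circ Lf'\circ m=M(f'\gamma)=M(g'\gamma)=\kappa_{RZ}\circ Lg'\circ m.$$
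Cancel the monomorphism $\kappa_{RZ}$ and compose with the counit $LRZ\to Z$. This gives $fm=gm$, so $m=L\gamma\circ n$ for some $n:MX\to LX$. Then
$$M\gamma\circ\kappa_X\circ n=\kappa_Y\circ L\gamma\circ n=M\gamma.$$
Since $M\gamma$ is monic, $\kappa_Xn=\mathrm{id}$. Thus $\kappa_X$ is monic and split epic, hence invertible. ∎

The proof also shows that *a strong functor for which $L$ exists is polynomial if and only if $\kappa$ is invertible*.

### Proof of Corollary A′

We recall the setting of [KK, §2]. An object of the fibered slice $\mathcal E|I$ over $K$ is a pair $(X,q)$, with $X\in\mathcal E/I$ and $q:|X|\to K$. An arrow is a pair $(f:X\to X',\ w:K\to K')$ with $q'f=wq$. It is cartesian when this square is a pullback, and opcartesian when $f$ is invertible. Put $K^*X=(K\otimes X,\pi_1)$.

Let $\mathbf P:\mathcal E|I\to\mathcal E|J$ be fibered, with fiber $P$ over $1$, and identify $\mathbf PK^*X$ with $K^*PX$. The induced strength [KK, 4.12] is defined by
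$$\mathbf Pd=\langle\pi_1,\tau_{K,X}\rangle,\qquad d=\langle\pi_1,\mathrm{id}\rangle:K^*X\to K^*(K\otimes X).$$
This construction is 2-functorial, so fibered adjunctions induce strong adjunctions.

The map $\langle q,\mathrm{id}\rangle:(X,q)\to K^*X$ is natural in $(X,q)\in\mathcal E|I$. In the fiber over $K$ it is the equalizer of $d$ and $K^*\langle q,\mathrm{id}\rangle$. So if $\mathbf P$ preserves equalizers in each fiber, it is isomorphic to the subfunctor
$$(X,q)\longmapsto\{(k,y)\in K^*PX:\ \tau(k,y)=P\langle q,\mathrm{id}\rangle(y)\}$$
of $(X,q)\mapsto K^*PX$. This subfunctor depends only on $(P,\tau)$. Hence two such fibered functors are isomorphic whenever their fibers over $1$ are isomorphic as strong functors.

Suppose $P$ satisfies (c), and take $s,p,t$ from Theorem A. Exponentiable maps are stable under pullback and satisfy the Beck–Chevalley condition [W2, §2.1], so $s,p,t$ define a fibered polynomial functor. It preserves equalizers in each fiber and induces the canonical strength. It is therefore isomorphic to $\mathbf P$.

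Finally, let $\mathbf P$ be a local fibered right adjoint. This means that $\mathbf P=t_!\mathbf R$, where $\mathbf R:\mathcal E|I\to\mathcal E|B$ has a fibered left adjoint $\mathbf L$. Then $\mathbf P$ preserves equalizers in each fiber, and $\sigma$ is invertible. Consider the square
$$\begin{array}{ccc}(X,\mathrm{id})&\xrightarrow{\ \gamma_X\ }&|X|^*1_B\\ \downarrow&&\downarrow\\ (1_B,\mathrm{id})&\xrightarrow{\ \gamma_{1_B}\ }&B^*1_B\end{array}$$
in $\mathcal E|B$, whose downward arrows are cartesian over $x:|X|\to B$.

Since $\mathbf L$ preserves cartesian arrows, the underlying square in $\mathcal E/I$ of its image is a pullback. A fibered left adjoint also preserves opcartesian arrows [KK, 2.5], so the underlying object of $\mathbf L(X,q)$ is naturally isomorphic to $LX$. Thus $L\gamma_X$ is a pullback of the split monomorphism $L\gamma_{1_B}$, and is regular. ∎

**Remark.** Both requirements on $L$ in (b) are needed. Section 2 shows this for regular monomorphisms. For $\sigma$, consider $\mathrm{cosk}_0$ on simplicial sets. It preserves products, so the unit $\mathrm{id}\to\mathrm{cosk}_0$ gives it a strength. Its left adjoint $\mathrm{sk}_0$ preserves monomorphisms, but is not of the form $E\times-$.

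## 4. Proof of Theorem B

The existence of $L$ below is a variant of the adjoint functor theorems over a topos [D, PS]. We derive it by the standard method of lifting adjoints along a monadic functor.

**Lemma 2.** *Let $V:\mathcal A\to\mathcal E$ be monadic, with left adjoint $F$. Let $G$ be a presheaf on $\mathcal A$ that takes coequalizers to equalizers. If $GF$ is representable, so is $G$.*

*Proof.* Put $T=VF$, with unit $\eta$, and let $\varepsilon$ be the counit of the adjunction. Let $u\in GFH$ be a universal element, so that $f\mapsto u\cdot Ff$ is a bijection $\mathcal E(K,H)\to GFK$. Define $a:TH\to H$ by $u\cdot Fa=u\cdot\varepsilon_{FH}$. The triangle identity gives $a\eta_H=\mathrm{id}$. For any $f:K\to H$, naturality of $\varepsilon$ gives
$$u\cdot Ff\cdot\varepsilon_{FK}=u\cdot F(a\circ Tf).\tag{5}$$
Taking $f=a$, we get
$$u\cdot F(a\circ Ta)=u\cdot\varepsilon_{FH}\cdot\varepsilon_{FTH}=u\cdot F(a\circ V\varepsilon_{FH}).$$
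So $(H,a)$ is a $T$-algebra.

Each $Z\in\mathcal A$ is the coequalizer of $FV\varepsilon_Z$ and $\varepsilon_{FVZ}$. By (5), $GZ$ is therefore naturally the set of $f:VZ\to H$ with $f\circ V\varepsilon_Z=a\circ Tf$. These are the algebra maps into $(H,a)$. By monadicity, $G$ is representable. ∎

Let $\mathcal E$ be a topos. The functor $t_!$ preserves and reflects equalizers, so condition 1 says that $R$ preserves them. If $L$ exists, then $\sigma$ and $\nu$ are conjugate, so one is invertible exactly when the other is. Hence a local strong right adjoint satisfies conditions 1 and 2. For the converse we need only construct $L$.

The functor $V:(\mathcal E/I)^{\mathrm{op}}\to\mathcal E$, $VZ=\Omega^{|Z|}$, has left adjoint $K\mapsto\Omega_I^K$. By Paré's theorem ([P], [MM, IV.5]), $\Omega^{(-)}$ reflects isomorphisms and takes coreflexive equalizers to coequalizers. The functor $|-|$ reflects isomorphisms and preserves equalizers. So $V$ is monadic, by the crude monadicity theorem.

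Fix $X\in\mathcal E/B$ and put $GZ=\mathrm{Hom}(X,RZ)$. By condition 1, $G$ preserves equalizers of $\mathcal E/I$. By condition 2, naturally in $K$,
$$G(\Omega_I^K)\cong\mathrm{Hom}(K\otimes X,R\Omega_I)\cong\mathcal E\big(K,\Pi_B((R\Omega_I)^X)\big).$$
Lemma 2 shows that $G$ is representable. So $L$ exists, which proves the last sentence of Theorem B.

Condition 3 says that $R\Omega_I$ is injective in $\mathcal E/B$. All monomorphisms in a topos are regular. By Theorem A, it remains to show that, for a local strong right adjoint, $R\Omega_I$ is injective if and only if $L$ preserves monomorphisms.

If $L$ preserves monomorphisms, then $R$ preserves injectives, and $\Omega_I$ is injective.

Conversely, suppose $R\Omega_I$ is injective. Then so is each $R(\Omega_I^K)\cong(R\Omega_I)^K$, because $K\otimes-$ preserves monomorphisms. Let $m:X\to X'$ be monic. By adjunction, the singleton embedding $LX\to\Omega_I^{|LX|}$ extends along $Lm$. Hence $Lm$ is monic. ∎

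**Remark.** The three conditions are independent. On $\mathbf{Set}$, the functor $Z\mapsto\mathrm{im}(Z\to1)$ fails only condition 1, and the ultrapower by a nonprincipal ultrafilter on $\mathbb N$ fails only condition 2. The functor of Section 2 fails only condition 3.

## 5. Proof of Theorem C

We argue in the internal logic of the topos $\mathcal E$. Taking $K=0$ and $K=1+1$ in (CD) shows that each $\mathcal F_b$ contains the total relation and is upward closed. For $v\in\Omega$ and $\rho\in\mathrm{Eq}(Y)$, define the equivalence relation
$$\rho^v=\{(y,y'):\ v\Rightarrow y\,\rho\,y'\}.$$

**Lemma 3.** *A constant-domain filter is principal if and only if, for all $b,v,\rho$,*
$$(v\Rightarrow\rho\in\mathcal F_b)\ \Longrightarrow\ \rho^v\in\mathcal F_b.\tag{6}$$

*Proof.* If $\rho_0$ is the least element of $\mathcal F_b$, the hypothesis of (6) gives $\rho_0\subseteq\rho^v$.

Conversely, $\bigcap\mathcal F_b$ is the intersection of the relations $\rho^{[\rho\in\mathcal F_b]}$ over all $\rho\in\mathrm{Eq}(Y)$. By (6), each of these lies in $\mathcal F_b$. Now apply (CD) with $K=\mathrm{Eq}(Y)$. ∎

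### From a filter to a functor

**Proposition 4.** *Let $\mathcal F\subseteq B\times\mathrm{Eq}(Y)$ be a constant-domain filter. Then*
$$PZ=\{(b,g)\in B\times Z^Y:\ \ker g\in\mathcal F_b\}$$
*is a local strong right adjoint $\mathcal E\to\mathcal E$ with $P1=B$. If it is polynomial as a plain functor, then $\mathcal F$ is principal.*

*Proof.* Postcomposition enlarges kernels, and $y\mapsto(k,g(y))$ has the same kernel as $g$. So $P$ is a strong subfunctor of $B\times(-)^Y$, and $P1=B$.

Postcomposition with a monomorphism does not change kernels, so $P$ preserves equalizers. A map $g:Y\to Z^K$ with components $g_k$ has $\ker g=\bigcap_k\ker g_k$, so (CD) shows that $P$ preserves relative powers. By Theorem B, $P$ is a local strong right adjoint.

Suppose $P$ is polynomial as a plain functor. Then $L$ preserves monomorphisms, so $R(\Omega^Y)$ is injective. Let
$$X=\{(b,v,\rho):\ v\Rightarrow\rho\in\mathcal F_b\},$$
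and let $X_0\subseteq X$ be the subobject where $v$ holds. Let $\hat\rho:Y\to\Omega^Y$ send each element to its $\rho$-class, so that $\ker\hat\rho=\rho$.

The map $X_0\to R(\Omega^Y)$, $(b,v,\rho)\mapsto(b,\hat\rho)$, extends to $X$ over $B$. For $(b,v,\rho)\in X$, the extension gives a $g$ with $\ker g\in\mathcal F_b$ and $v\Rightarrow(g=\hat\rho)$. Then $\ker g\subseteq\rho^v$, so $\rho^v\in\mathcal F_b$. This is (6). ∎

### The converse

Assume for the rest of this section that every constant-domain filter is principal.

**Lemma 5.** *Let $\mathcal G\subseteq D\times\Omega^Y$. Suppose that for each object $K$ the following holds internally: if all components $h_k$ of $h:Y\to\Omega^K$ lie in $\mathcal G_d$, then $\omega h\in\mathcal G_d$ for every $\omega:\Omega^K\to\Omega$. Then, for all $d,v,\chi$,*
$$(v\Rightarrow\chi\in\mathcal G_d)\ \Longrightarrow\ (v\wedge\chi)\in\mathcal G_d.$$

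*Proof.* Define $\rho\in\mathcal F_d$ to mean that every $\chi:Y\to\Omega$ with $\rho\subseteq\ker\chi$ lies in $\mathcal G_d$. For $h:Y\to\Omega^K$ we claim
$$\ker h\in\mathcal F_d\iff\forall k\ (h_k\in\mathcal G_d).\tag{7}$$
The forward implication is immediate. For the reverse, any $\chi$ with $\ker h\subseteq\ker\chi$ equals $\omega h$, where $\omega(w)=\exists y\,(h(y)=w\wedge\chi(y))$.

Given $(\rho_k)_{k\in K}$, the maps $\hat\rho_k$ combine into one map $Y\to\Omega^{K\times Y}$ with kernel $\bigcap_k\rho_k$. Applying (7) to this map and to each $\hat\rho_k$ proves (CD). So $\mathcal F$ is principal and satisfies (6).

By (7) with $K=1$, we have $\chi\in\mathcal G_d$ if and only if $\ker\chi\in\mathcal F_d$. Since $\ker(v\wedge\chi)=(\ker\chi)^v$, the result follows from (6). ∎

Let $P$ be a local strong right adjoint. By Theorem B we must show that $R\Omega_I$ is injective. After precomposing $R$ with the strong right adjoint $-\otimes1_I:\mathcal E\to\mathcal E/I$, we may assume $I=1$. Put $A=R\Omega$.

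The strength lets internal functions act. For $h\in(Z')^Z$ and $z\in(RZ)_b$, put
$$h\cdot z=R(\mathrm{ev})(\tau(h,z))\in(RZ')_b.$$
The strength laws give $\mathrm{id}\cdot z=z$ and $h'\cdot(h\cdot z)=(h'h)\cdot z$. Preservation of relative powers says that
$$R(\Omega^K)_b\to(A_b)^K,\qquad z\mapsto(\mathrm{ev}_k\cdot z)_{k\in K}\tag{8}$$
is a bijection. Let $r_v:\Omega\to\Omega$ be the function $v\wedge-$.

**Step 1.** *If $a,a'\in A_b$ and $v\Rightarrow(a=a')$, then $r_v\cdot a=r_v\cdot a'$.*

Take $D=A\times_BA$ and $Y=\Omega+\Omega$, and put
$$\mathcal G_{(a,a')}=\{(\chi,\chi')\in\Omega^\Omega\times\Omega^\Omega:\ \chi\cdot a=\chi'\cdot a'\}.$$
Suppose $h,h':\Omega\to\Omega^K$ satisfy $h_k\cdot a=h'_k\cdot a'$ for all $k$. Then $h\cdot a=h'\cdot a'$ by (8), and so $\omega h\cdot a=\omega h'\cdot a'$ for every $\omega$. Thus Lemma 5 applies. Since $v$ implies $(\mathrm{id},\mathrm{id})\in\mathcal G_{(a,a')}$, we obtain $(r_v,r_v)\in\mathcal G_{(a,a')}$.

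**Step 2.** *$A$ is injective.*

Let $X_0\subseteq X$ and $a:X_0\to A$ be given in $\mathcal E/B$. For $x\in X_b$, put $v=[x\in X_0]$. Call $a'\in A_b$ a *witness* for $\chi\in\Omega^\Omega$ if
$$v\Rightarrow\big(a'=\chi\cdot a(x)\big).$$
Let $\mathcal G_x$ consist of those $\chi$ that have a witness.

If $a'$ is a witness, so is $r_v\cdot a'$, because $v$ implies $r_v=\mathrm{id}$. By Step 1, $r_v\cdot a'$ does not depend on the choice of $a'$. Unique choice therefore gives a function $w$ assigning a witness $w(x,\chi)$ to each $\chi\in\mathcal G_x$.

Suppose all components of $h:\Omega\to\Omega^K$ lie in $\mathcal G_x$. By (8) there is $z\in R(\Omega^K)_b$ with $\mathrm{ev}_k\cdot z=w(x,h_k)$ for all $k$. If $v$ holds, then $z=h\cdot a(x)$, again by (8). So $\omega\cdot z$ is a witness for $\omega h$, and Lemma 5 applies with $D=|X|$ and $Y=\Omega$.

If $v$ holds, then $a(x)$ is a witness for $\mathrm{id}$. Lemma 5 now gives $r_v\in\mathcal G_x$ for every $x$. The map $x\mapsto w(x,r_v)$ extends $a$ to $X$.

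Together with Proposition 4, this proves Theorem C. ∎

## 6. Proof of Theorem D

### Part 1

Suppose $B$ is decidable, that is, its diagonal is a coproduct injection. Each $\gamma_X$ is a pullback of this diagonal, hence a coproduct injection, and so is $L\gamma_X$. Coproducts are disjoint and stable under pullback. Every coproduct injection is therefore a pullback of the split monomorphism $1\to1+1$, and so is regular. By Theorem A, $B$ is tame.

Now let $B=\operatorname{colim}B_\alpha$, with each $B_\alpha$ tame and with coprojections $q_\alpha$. Let $P$ be a local strong right adjoint with $|P1_I|=B$. Then $q_\alpha^*R$ is a strong right adjoint with left adjoint $L(q_\alpha)_!$. By (3) and naturality of $\theta$, its map $\theta$ is the restriction of that of $L$. Its comparison map is invertible, since $B_\alpha$ is tame.

For $X\in\mathcal E/B$, put $X_\alpha=X\times_BB_\alpha$ and $E_\alpha=|LB_\alpha|$. We obtain isomorphisms, natural in $\alpha$,
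$$|LX_\alpha|\cong|X_\alpha|\times_{B_\alpha}E_\alpha=|X|\times_BE_\alpha.$$
The functor $L$, the functors $|-|$ and all pullback functors preserve colimits. So the colimit of these isomorphisms is $\kappa_X:|LX|\to|X|\times_BE$, and $B$ is tame.

In a Boolean topos every object is decidable. Every sheaf on a locale is a colimit of subterminal objects, which are decidable. ∎

### Part 2

Call $m\in\mathbb C$ *maximal* if every split monomorphism with domain $m$ is invertible. We prove more generally that strength suffices if every object of $\mathbb C$ is a retract of a maximal one.

This covers both cases. If there are no non-identity idempotents, every object is maximal. If $\mathbb C$ is finite, a non-invertible $i:c\to c'$ with retraction $r$ gives an injection $\mathrm{End}(c)\to\mathrm{End}(c')$, $f\mapsto ifr$, that misses the identity. So every chain of such maps stops.

Let $P$ be a local strong right adjoint. Retracts of bijections are bijections, so it suffices to show that $\kappa_X(m)$ is bijective for maximal $m$. For $\xi\in|X|(m)$, let $L_\xi X$ be the fiber of $\theta_X(m)$ over $\xi$. Write $\mathbf y$ for the Yoneda embedding, and put
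$$Y=\mathbf ym\otimes X,\qquad \zeta_0=(\mathrm{id}_m,\xi)\in|Y|(m).$$
By (3) and invertibility of $\sigma$, the map $L\pi_2:L_{\zeta_0}Y\to L_\xi X$ is bijective.

Write $Y$ as the colimit of the representables $\zeta:\mathbf yz\to Y$ over it. Since $L$ preserves colimits, $L_{\zeta_0}Y$ is the colimit of the sets $L_i(\mathbf yz)$ over the category of triples $(z,\zeta,i:m\to z)$ with $\zeta i=\zeta_0$.

In such a triple, the first component of $\zeta$ is a retraction of $i$, so $i$ is invertible. Every triple is thus isomorphic to the initial one, $(m,\zeta_0,\mathrm{id})$. Hence $L_{\mathrm{id}}(\mathbf ym)\to L_{\zeta_0}Y$ is bijective, and so is
$$L\xi:L_{\mathrm{id}}(\mathbf ym)\to L_\xi X.$$

Apply this also to $1_B$ and the image $b\in B(m)$ of $\xi$. It follows that $L!_X:L_\xi X\to L_b1_B$ is bijective. This is the map that $\kappa_X(m)$ induces on the fibers over $\xi$. ∎

### Parts 3 and 4

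Both parts use the following source of nonprincipal filters.

**Lemma 6.** *Let $B\in\widehat{\mathbb C}$. Suppose given, for each $z$ and each $b\in B(z)$, a sieve $S_b$ on $z$ such that:*

- (S1) *if $i\in S_{bh}$, then $hi\in S_b$;*
- (S2) *each $f\in S_b$ can be written as $hi$, with $i\in S_{bh}$ a split monomorphism;*
- (S3) *for some $b$ and some $f\in S_b$, we have $\mathrm{id}\notin S_{bf}$.*

*Then $B$ is not tame.*

*Proof.* Identify $\mathrm{Eq}(1+1)$ with $\Omega$. By (S1), the pairs $(b,\psi)$ with $S_b\subseteq\psi$ form a subpresheaf $\mathcal F\subseteq B\times\Omega$.

Take $b\in B(z)$ and $\varphi\in\Omega^K(z)$, regarded as a subpresheaf of $K\times\mathbf yz$. At stage $z$, the left side of (CD) says that
$$(k,f)\in\varphi\quad\text{for all }f\in S_b\text{ and }k\in K(\operatorname{dom}f).$$
The right side says that
$$(k'i,hi)\in\varphi\quad\text{for all }h:z'\to z,\ k'\in K(z')\text{ and }i\in S_{bh}.$$
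The first statement implies the second by (S1). The second implies the first by (S2), on taking $k'=kr$ for a retraction $r$ of $i$. So $\mathcal F$ is a constant-domain filter.

If $\mathcal F$ were principal, its least element would be a natural map $B\to\Omega$, necessarily $b\mapsto S_b$. Then $S_{bf}=f^*S_b$ for all $f$, contradicting (S3). By Proposition 4, $B$ is not tame. ∎

**Part 3.** A discrete simplicial set is decidable, hence tame.

If $B$ is not discrete, let $U\subsetneq B$ be its $0$-skeleton. Let $S_b$ be empty for $b\in U$, and the maximal sieve otherwise. Then (S1) holds because $U$ is a simplicial subset. For (S2), factor $f$ as a split monomorphism followed by a split epimorphism, as in Section 2. For (S3), take $b\notin U$ and let $f$ be a vertex.

Here $\mathcal F_b=\{u\in\Omega: (b\in U)\vee u\}$, and (CD) is an instance of the constant-domain axiom $\alpha\vee\forall k\,\varphi_k\Leftrightarrow\forall k\,(\alpha\vee\varphi_k)$ of intuitionistic logic. This explains our terminology. See [Ma] for that axiom in toposes.

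**Part 4.** A preorder has no non-identity idempotents, so Part 2 applies.

Otherwise, choose an object $a$ that receives two distinct parallel arrows. Put $d=a\times a$ and $B=\mathbf yd$. For $b:z\to d$, let $S_b$ consist of those $f:c\to z$ for which there is $h:c\times d\to z$ with
$$bh=\pi_2,\qquad h\langle\mathrm{id},bf\rangle=f.$$
This is a sieve: if $h$ serves for $f$, then $h(g\times\mathrm{id})$ serves for $fg$.

For (S1), if $h$ shows that $i\in S_{bg}$, then $gh$ shows that $gi\in S_b$. For (S2), take $i=\langle\mathrm{id},bf\rangle$. It is a split monomorphism, and the identity of $c\times d$ shows that it lies in $S_{\pi_2}=S_{bh}$.

For (S3), the diagonal $\delta:a\to d$ lies in $S_{\mathrm{id}_d}$, with $h=\pi_2$. If $\mathrm{id}_a\in S_\delta$, then the split epimorphism $\pi_2:a\times d\to d$ factors through $\delta$. Then $\delta$ is invertible, so any two parallel arrows into $a$ are equal. This contradicts the choice of $a$. By Lemma 6, $B$ is not tame. ∎
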